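\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\mmp}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mn}{\mathbb{N}}
\newcommand{\mq}{\mathbb{Q}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wN}{\widetilde N}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{On the almost sure growth of the number of empty boxes in the Bernoulli sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In the Bernoulli sieve, balls are thrown into boxes whose frequencies come from stick-breaking with independent factors distributed like $W\in(0,1)$. Let $L_n$ count the boxes which, after $n$ throws, are empty and precede the last occupied box. We find the exact almost sure upper envelope of $L_n$ for every law of $W$ with $\me|\log W|<\infty$. No regular variation, second moment or non-lattice assumption is made. The normalization is the value of a variational problem, of the type that gives the ground state energy of the generalized random energy model. It yields laws of the iterated logarithm with Gaussian and stable constants, a law of the single logarithm with a phase transition, and a range of regimes between them. For the same class of laws we obtain a necessary and sufficient condition for the strong law of large numbers. The envelope theorem also holds for the number of busy servers in a ${\rm G}/{\rm G}/\infty$ queue whose interarrival and service times are arbitrarily dependent.
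\end{abstract}

\section{Introduction}

Let $W_1,W_2,\ldots$ be independent copies of a random variable $W$ with values in $(0,1)$, and put
$$P_k:=W_1\cdots W_{k-1}(1-W_k),\quad k\in\mn.$$
In the {\it Bernoulli sieve}, which goes back to \cite{Gne}, balls are thrown one after another, and given $(P_k)$ each ball independently lands in box $k$ with probability $P_k$. After $n$ throws, let $M_n$ be the largest index of an occupied box and $K_n$ the number of occupied boxes. Our object is $L_n:=M_n-K_n$. This sequence drops by one when a ball fills a hole, and it jumps up when a ball overshoots the occupied range by more than one box.

Write
$$\mu:=\me|\log W|,\quad \nu:=\me|\log(1-W)|,\quad \sigma^2:={\rm Var}(\log W).$$
The distribution of $L_n$ for large $n$ has been studied in the following situations.

\noindent{\sc Case $\mu<\infty$, $\nu<\infty$}: If $|\log W|$ is non-lattice, $L_n$ has a weak limit without normalization \cite{GINR,GIR}.

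\noindent{\sc Case $\mu<\infty$, $\nu=\infty$}: Normal and stable limits were obtained in \cite{Iks2}, for $|\log W|$ in a domain of attraction and under conditions relating the tails of $|\log W|$ and $|\log(1-W)|$. Finite-dimensional versions are in \cite{IMV}.

\noindent{\sc Case $\mu=\infty$}: The known limits are zero \cite{GINR}, geometric laws \cite{Iks2} and functionals of inverse stable subordinators \cite{Iks1}.

These results do not say how large $L_n$ becomes along a single run of the scheme. A law of the iterated logarithm for $K_n$ was proved in \cite{IJB} under moment assumptions. Gaps in samples from a fixed discrete law, which includes the case of degenerate $W$, were studied pathwise in \cite{GH}. We know of no almost sure limit theorem for $L_n$ with general $W$. Unlike $K_n$, the sequence $L_n$ is not monotone and is not close to a renewal process. Holes of very different ages are present simultaneously, and each age scale fluctuates at its own speed.

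We determine the upper envelope of $L_n$ whenever $\mu<\infty$. Put
$$h(x):=\me\exp(-e^x(1-W)),\quad \xi:=|\log W|,\quad \lambda^\ast:=|\log\me W|,$$
and
\begin{equation}\label{defs}
\begin{gathered}
b(t):=\frac1\mu\int_0^t h(x)\,\dd x,\qquad \Phi(s):=\me(e^{-s\xi}-1+s\xi),\\
\kappa(\lambda,x):=\frac1\mu\Big(h(x)(e^\lambda-1-\lambda)+\Phi\big(\lambda h(x)/\mu\big)\Big).
\end{gathered}
\end{equation}
Here $b(\log n)$ is the centering used in \cite{Iks2}. For large $t$ define
\begin{equation}\label{gamma}
\gamma(t):=\inf_{\lambda(\cdot)}\bigg\{\int_0^t\frac{\kappa(\lambda(x),x)}{\lambda(x)}\,\dd x+\int_1^t\frac{\dd x}{x\lambda(x)}+\frac{\log\log t}{\lambda(t)}\bigg\},
\end{equation}
where the infimum is over all nonincreasing functions $\lambda:[0,t]\to(0,\lambda^\ast]$.

\begin{thm}\label{main}
If $\mu<\infty$, then
$$\limsup_{n\to\infty}\frac{L_n-b(\log n)}{\gamma(\log n)}=1\quad\text{a.s.}$$
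\end{thm}

The theorem covers both of the cases with $\mu<\infty$ listed above. It also covers the boundary cases left open in Remark 1.4 of \cite{Iks2}, lattice laws, and laws outside every domain of attraction. Here are some evaluations of $\gamma$. Put $\bar G(x):=\mmp\{|\log(1-W)|>x\}$. The function $b(t)$ differs from $\mu^{-1}\int_0^t\bar G(x)\dd x$ by a bounded amount.

\begin{cor}\label{cor}
Let $\mu<\infty$.

\noindent{\rm (a)} If $b(t)/\log t\to c\in[0,\infty)$, then
$$\limsup_{n\to\infty}\frac{L_n}{\log\log n}=\min_{0<\lambda\le\lambda^\ast}\frac{1+c(e^\lambda-1)}{\lambda}\quad\text{a.s.}$$
In particular, this upper limit is $1/|\log\me W|$ whenever $\nu<\infty$.

\noindent{\rm (b)} If $b(t)\sim c(\log t)^r$ with $c>0$ and $r>1$, and $\me\xi^p<\infty$ for some $p>1$, then
$$\gamma(t)\sim\frac{2\sqrt{2cr}}{r+1}\,(\log t)^{(r+1)/2}.$$

\noindent{\rm (c)} If $\sigma^2<\infty$ and $\bar G$ is regularly varying with index $-\beta$, $0\le\beta<1$, then $\gamma(t)\sim\sqrt{2b(t)\log\log t}$.

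\noindent{\rm (d)} If $\mmp\{\xi>x\}\sim Ax^{-\alpha}$ with $A>0$ and $1<\alpha<2$, and $\bar G$ is regularly varying with index $-\beta$, $0\le\beta<2/\alpha-1$, then
$$\gamma(t)\sim\frac{\alpha}{\alpha-1}\Big(\frac{A\,\Gamma(2-\alpha)}{1-\alpha\beta}\Big)^{1/\alpha}\mu^{-1-1/\alpha}\,\bar G(t)\,t^{1/\alpha}(\log\log t)^{1-1/\alpha}.$$
\end{cor}

In (a) the minimizer leaves the endpoint $\lambda^\ast$ once $c(\lambda^\ast e^{\lambda^\ast}-e^{\lambda^\ast}+1)>1$. Below this threshold a positive fraction of a record value of $L_n$ is produced by a single overshooting ball. In (b) the constant is strictly smaller than the value $\sqrt{2c}$ obtained from constant functions $\lambda$, so the full variational problem is needed.

Our second theorem describes when the envelope collapses to first order on both sides. Let $S_l:=|\log W_1|+\ldots+|\log W_l|$.

\begin{thm}\label{slln}
Let $\mu<\infty$. Then $L_n/b(\log n)\to1$ a.s. if and only if
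\begin{equation}\label{c1}
\lim_{t\to\infty}b(t)/\log t=\infty
\end{equation}
and, for every $\eps\in(0,1/4)$,
\begin{equation}\label{c2}
\sum_{n\ge1}\frac{2^n}{l_n}\,\mmp\{S_{l_n}>(\mu+\eps)l_n\}<\infty,
\end{equation}
where $l_n=l_n(\eps):=\min\{l\in\mn:b(l)\ge\eps b(2^n)\}$.
\end{thm}

\begin{rem}
Condition \eqref{c2} has the form of Prokhorov's criterion for the strong law \cite{Pro}. If $\bar G$ is regularly varying with index $-\beta>-1$, then $l_n$ is of order $2^n$ and \eqref{c2} follows from the strong law for $(S_l)$. If $b(t)\sim c(\log t)^r$ with $r>1$, then $\log l_n\sim\eps^{1/r}n\log2$, and \eqref{c2} holds exactly when $\xi$ has all moments. For one direction use Rosenthal's inequality, and for the other keep a single summand of $S_{l_n}$.
\end{rem}

\begin{rem}
On the time scale $t=\log n$, the holes of age about $x$ are renewed about $t/x$ times before time $t$. The last two terms of \eqref{gamma} price these repeated trials, and $\kappa$ is the cumulant density of the holes of age $x$. The same balance determines the maximum in Derrida's generalized random energy model \cite{Der,CCP,BK}, and $1/\lambda(\cdot)$ plays the role of Parisi's order parameter. From that theory we borrow the union bound over all levels of a tree and the second moment method with a barrier (see \cite{Kis}). Laws of the iterated logarithm without regularity assumptions go back to Klass \cite{Kla}, and the tilting of positive steps with arbitrary tails to Jain and Pruitt \cite{JP}. The link between $L_n$ and infinite-server queues is from \cite{Iks1,Iks2,IMV}.
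\end{rem}

\begin{rem}
We do not treat the case $\mu=\infty$, nor the lower envelope of $L_n$ beyond Theorem \ref{slln}. The lower envelope is sensitive to single large values of $\xi$, as \eqref{c2} shows. For the ${\rm M}/{\rm G}/\infty$ queue the almost sure lower limit of the number of busy servers was found in \cite{Pop}.
\end{rem}

Section \ref{s2} contains upper and lower bounds for a general infinite-server queue, from which Theorem \ref{main} is derived. Corollary \ref{cor} and Theorem \ref{slln} are proved in Sections \ref{s3} and \ref{s4}. Section \ref{s5} treats the activity process of \cite{Res}. Lemmas on $\gamma$ and on renewal processes are in the Appendix.

\section{Upper envelope of the number of busy servers}\label{s2}

\subsection{Definitions}

Let $(\xi_k,\eta_k)_{k\in\mn}$ be independent copies of a vector $(\xi,\eta)$ with $\xi>0$, $\mu:=\me\xi<\infty$ and $\eta$ real. The two components may be dependent. Let $(\mathcal F_k)$ be the natural filtration, $S_0:=0$ and $S_k:=\xi_1+\ldots+\xi_k$. For $J\subset[0,\infty)$ put
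$$N(J):=\#\{k\ge0:S_k\in J\},\qquad \wN(J):=N(J)-|J|/\mu.$$
Then $N(t):=N([0,t])$ is a stopping time. Customer $k$ arrives at $S_{k-1}$ and leaves at $D_k:=S_{k-1}+\eta_k$. Define
$$V(t):=\#\{k:S_{k-1}\le t<D_k\},\qquad Q_k(x):=\#\{j\le k:D_j>S_k+x\}.$$

In this section $h(x):=\mmp\{\eta>x\}$, and $b$, $\Phi$, $\kappa$ are given by \eqref{defs}. We fix $\Lambda\in(0,\infty)$ and define $\gamma$ by \eqref{gamma} with $\Lambda$ in place of $\lambda^\ast$. With $\rho(\lambda):=(e^\lambda-1-\lambda)/\lambda$, the functional in \eqref{gamma} is the sum of
$$\cK_t(\lambda):=\int_0^t\rho(\lambda(x))\,\dd b(x)+\frac1\mu\int_0^t\frac{\Phi(\lambda(x)h(x)/\mu)}{\lambda(x)}\,\dd x$$
and
$$\cE_t(\lambda):=\int_1^t\frac{\dd x}{x\lambda(x)}+\frac{\log\log t}{\lambda(t)}.$$
We also put
$$z_t(x):=\log\log t+\log\frac{t}{x\vee1},\quad 0\le x\le t.$$

The following facts are used throughout. The function $\rho$ increases, and $\rho(\lambda)\ge\lambda/2$. The ratio $\Phi(s)/s$ is nondecreasing and vanishes as $s\downarrow0$, and $\Phi(cs)\le c^2\Phi(s)$ for $c\ge1$. The ratio $\kappa(\lambda,x)/\lambda$ is nondecreasing in $\lambda$ and nonincreasing in $x$. Finally, by Lemma \ref{var}, for large $t$ and all $q\ge1$,
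\begin{equation}\label{reg}
\Lambda^{-1}\log t\le\gamma(t)\le\gamma(qt)\le q\gamma(t).
\end{equation}
The letter $C$ stands for constants which may change from line to line.

\subsection{Main results of the section}

The variables $Y_t$ and the events $F_{k,m}$ below will account for the youngest holes of the sieve.

\begin{prop}\label{up}
For every $\eps>0$ there is $\delta>0$, depending only on $\eps$, $\Lambda$ and the law of $\xi$, with the following property. If $h(0)\le\delta$ and $Y_1,Y_2,\ldots\ge0$ satisfy $\me(e^{\Lambda Y_t}|\mathcal F_{N(t)})\le C_0$ a.s. for a constant $C_0$, then a.s., for all large integers $t$,
$$V(t)+Y_t\le b(t)+(1+\eps)\gamma(t).$$
\end{prop}

\begin{prop}\label{low}
For $k\ge1$ and $m\ge0$ let $F_{k,m}$ be an event determined by the pairs $(\xi_j,\eta_j)$, $k<j\le k+m+1$. Assume that $\mmp(F_{k,m})\ge c_0e^{-\Lambda m}$ for some $c_0>0$. Then, for every $\eps>0$, with positive probability there are infinitely many $k$ such that, for some $m\le2\Lambda^{-1}\log k$, the event $F_{k,m}$ occurs and
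$$Q_k(0)+m\ge b(S_k)+(1-\eps)\gamma(S_k).$$
\end{prop}

\subsection{Proof of Proposition \ref{up}}

Let $\eps<1/4$. It suffices to obtain the bound with $1+C\eps$ in place of $1+\eps$, where $C$ depends only on the law of $\xi$. Put $K:=\lceil\eps^{-4}\rceil$. Let $T$ be a large integer, $\ell:=\log\log T$, and let $\lambda(\cdot)$ attain the infimum $\gamma(T)$ (Lemma \ref{var}).

\medskip\noindent{\sc Step 1}. We choose the scales. Let $w_0$ be the largest power of two not exceeding $Te^{-\eps\ell}$. Given $w_i$, put $z_i:=z_T(w_i)$ and let $w_{i+1}$ be the largest power of two not exceeding $1\vee(w_ie^{-\eps z_i})$. Stop at the first $r$ with $w_r=1$. Put $y_0:=T$ and $y_i:=Kw_{i-1}$ for $1\le i\le r$.

We have $z_{i+1}\le(1+\eps)z_i+\log2$, and $z_{i+1}\ge(1+\eps)z_i$ unless $i+1=r$. Hence, for large $T$,
$$z_i\ge\ell+i\log2,\qquad z_0+\ldots+z_i\le3z_i/\eps,\qquad z_i\le(1+2\eps)z_T(y_i).$$
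Set $\lambda_i:=\lambda(y_i)$, $u_i:=1/\lambda_i$ and $u_{r+1}:=0$, so that $\lambda_0\le\ldots\le\lambda_r$. Summation by parts gives
$$\sum_{i=0}^r(u_i-u_{i+1})z_T(y_i)=u_0\ell+\sum_{i=1}^ru_i\int_{y_i}^{y_{i-1}}\frac{\dd x}{x}\le\cE_T(\lambda).$$
Consequently
\begin{equation}\label{ent}
\sum_{i=0}^r(u_i-u_{i+1})z_i\le(1+2\eps)\cE_T(\lambda),\qquad \sum_{i=0}^ru_iz_i\le\frac{5\gamma(T)}{\eps}.
\end{equation}

\medskip\noindent{\sc Step 2}. We decompose $V(t)$ for an integer $t\in[1,T-w_0]$. Let $J_i$ be the window of the form $\{kw_i+1,\ldots,(k+1)w_i\}$ containing $t$, and $t_i:=\max J_i$. Thus $J_0\supset\ldots\supset J_r=\{t\}$.

A pair $(s,y)$ of an arrival time and a service time {\it covers} $J$ if $s\le\min J$ and $s+y>\max J$. It is {\it of class} $i$ if $i$ is the least index such that it covers $J_i$. Let $X_i$ be the number of customers of class $i$, and
$$p_i(s):=\mmp\{(s,\eta)\text{ is of class }i\},\qquad \widehat X_i:=\int p_i(s)N(\dd s).$$
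Then $\sum_iX_i=V(t)$ and $\sum_i\widehat X_i=b(t)+\int_{[0,t]}h(t-s)\wN(\dd s)$.

The last integral is split according to the age of the customers. Put $c_{-1}:=-\infty$, $c_i:=t_i-Kw_i$ for $0\le i<r$, and $c_r:=t$. These numbers are nondecreasing, and the sets $I_i:=(c_{i-1},c_i]\cap[0,\infty)$ partition $[0,t]$. Define
\begin{align*}
R_i&:=\int_{I_i}\big(h(t-s)-h(t_i-s)\big)\wN(\dd s),\\
\phi_i&:=\frac{1+3\eps}{\mu\lambda_i}\int_{I_i}\Phi\big(\lambda_ih(t_i-s)/\mu\big)\dd s,\\
U_i&:=X_i-\widehat X_i-\rho(\lambda_i)\widehat X_i+\int_{I_i}h(t_i-s)\wN(\dd s)-\phi_i.
\end{align*}
We obtain the identity
\begin{equation}\label{dec}
V(t)-b(t)=\sum_{i=0}^r\big(U_i+\rho(\lambda_i)\widehat X_i+\phi_i+R_i\big).
\end{equation}
The point of this construction is that $Z_n:=\sum_{i\le n}\lambda_iU_i$ depends on $t$ only through $J_n$.

\medskip\noindent{\sc Step 3}. We bound $\sum_iU_i+Y_t$. Fix $n\le r$. Let $f(s,y):=\lambda_i$ if $(s,y)$ is of class $i\le n$, and $f:=0$ otherwise. Put
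$$q(s):=\me(e^{f(s,\eta)}-1),\qquad g(s):=\sum_{i\le n}\lambda_ih(t_i-s)1_{I_i}(s),$$
and $\theta:=\mu^{-1}\big(g+(1+3\eps)\Phi(g/\mu)\big)$. Then
$$Z_n=\sum_{j\ge1}\big(f(S_{j-1},\eta_j)-q(S_{j-1})+g(S_{j-1})\big)-\int_0^\infty\theta(s)\dd s.$$
Since $g\le\Lambda\delta$, for small $\delta$ we have $\theta\le(1+\eps/4)g/\mu$. This gives $(1+\eps)\Phi(\theta)\le(1+3\eps)\Phi(g/\mu)=\mu\theta-g$.

Let $a:=2+\log(1/\eps)$. For $x\ge0$ one has $e^{-(x\wedge a)}\le1-x+(1+\eps)(e^{-x}-1+x)$. Hence $\me e^{-(\theta(s)\xi\wedge a)}\le1-g(s)$ and, as $f\ge0$,
$$\me\exp\big(f(s,\eta)-(\theta(s)\xi\wedge a)\big)\le1-g(s)+q(s)\le e^{q(s)-g(s)}.$$
Therefore
$$\exp\sum_{j\le k}\Big(f(S_{j-1},\eta_j)-q(S_{j-1})+g(S_{j-1})-(\theta(S_{j-1})\xi_j\wedge a)\Big),\quad k\ge0,$$
is a supermartingale. The function $\theta$ is nondecreasing on $[0,c_n]$ and vanishes afterwards. Treating the step which crosses $c_n$ separately, we get $\sum_j(\theta(S_{j-1})\xi_j\wedge a)\le\int\theta(s)\dd s+a$. It follows that $\me e^{Z_n}\le e^a$. Since $Z_r$ is $\mathcal F_{N(t)}$-measurable, also $\me e^{Z_r+\Lambda Y_t}\le C_0e^a$.

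There are at most $T/w_n=e^{z_n-\ell}$ windows $J_n$. By Markov's inequality, outside an event of probability $O(\sum_ne^{-\ell-\eps z_n})=O(e^{-(1+\eps)\ell})$ we have
$$Z_n\le(1+\eps)z_n\quad\text{and}\quad Z_r+\Lambda Y_t\le(1+\eps)z_r$$
for all $n$ and $t$. Now $\sum_iU_i=\sum_n(u_n-u_{n+1})Z_n$ and $Y_t\le u_r\Lambda Y_t$. So \eqref{ent} gives
\begin{equation}\label{U}
\sum_iU_i+Y_t\le(1+\eps)(1+2\eps)\cE_T(\lambda).
\end{equation}

\medskip\noindent{\sc Step 4}. We bound the other three sums in \eqref{dec}. If $s\in I_i$, then $t-s\le y_i$, so that $\lambda_i\le\lambda(t-s)$. Also $h(t_i-s)\le h(t-s)$. Hence
\begin{equation}\label{phi}
\sum_i\phi_i\le\frac{1+3\eps}{\mu}\int_0^T\frac{\Phi(\lambda(x)h(x)/\mu)}{\lambda(x)}\dd x.
\end{equation}

For a fixed $y$, consider those $s\ge0$ for which $(s,y)$ is of class at least $i$. They form at most two intervals of total length at most $y\wedge y_i$, and there are none if $y\le0$. By Lemma \ref{ren}(a), a.s. for large $T$,
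$$\sum_{j\ge i}\widehat X_j\le(1+\eps)b(y_i)+2\delta C_\eps\log T.$$
Multiply by $\rho(\lambda_i)-\rho(\lambda_{i-1})$, with $\rho(\lambda_{-1}):=0$, and sum over $i$. Since $\lambda_i\le\lambda(x)$ for $x\le y_i$, for small $\delta$ we get from \eqref{reg}
\begin{equation}\label{Xhat}
\sum_i\rho(\lambda_i)\widehat X_i\le(1+\eps)\int_0^T\rho(\lambda(x))\dd b(x)+\eps\gamma(T).
\end{equation}

Finally, $R_r=0$. For $i<r$ put $h_i:=h((K-1)w_i)$. Every $s\in I_i$ has $t-s\ge(K-1)w_i$, so
$$R_i=\int\wN\big(I_i\cap(t-y,t_i-y]\big)\mmp\{\eta\in\dd y\}\le h_i\sup_J\wN(J),$$
where $J$ ranges over the intervals in $[0,T]$ of length at most $w_i$. We may assume that $h_i>0$. Apply Lemma \ref{ren}(b) with $w=w_i$, $v=2z_i$ and $s=\sqrt K\lambda_ih_i/\mu$, which is allowed if $\delta$ is small. Take a union bound over $i$ and over the left endpoints $0,w_i,2w_i,\ldots$ in $[0,T]$. Outside an event of probability $O(e^{-2\ell})$ we obtain, for all $i$ and $t$,
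$$R_i\le CK^{-1/2}u_i\big(Kw_i\Phi(\lambda_ih_i/\mu)+z_i\big).$$
By monotonicity, $u_iKw_i\Phi(\lambda_ih_i/\mu)$ is at most $4\mu$ times the integral of $\kappa(\lambda(x),x)/\lambda(x)$ over $((K-1)w_i/2,(K-1)w_i]$. These intervals are disjoint. With \eqref{ent} and the choice of $K$, this gives
\begin{equation}\label{R}
\sum_iR_i\le CK^{-1/2}\eps^{-1}\gamma(T)\le C\eps\gamma(T).
\end{equation}

By \eqref{dec}--\eqref{R}, $V(t)+Y_t-b(t)\le(1+C\eps)\gamma(T)$ for all integers $t\in[1,T-w_0]$. The exceptional probabilities are summable along $T_n:=\lceil e^{\eps n}\rceil$. For $T_{n-2}<t\le T_{n-1}$ we take $T=T_n$ and use $\gamma(T_n)\le e^{3\eps}\gamma(t)$. The proposition follows from the Borel--Cantelli lemma.\qed

\subsection{Proof of Proposition \ref{low}}

Fix $\eps<1/10$ and put $p:=1-\eps$, $\delta:=\eps/100$. We prove the claim with $4\eps$ in place of $\eps$. Constants may now depend on $\eps$, $\Lambda$, $c_0$ and the law of $(\xi,\eta)$. A prime denotes the derivative in $\lambda$.

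\medskip\noindent{\sc Step 1}. We tilt a single pair. For $x\ge0$ let $\Delta:=1_{\{\eta>x\}}-h(x)\xi/\mu$. This variable is centered and $\Delta\le1$. For $0\le\lambda\le\Lambda$,
$$\cM(\lambda,x):=\me e^{\lambda\Delta}=1+\mu\kappa(\lambda,x)-\tau(\lambda,x),$$
where $\tau(\lambda,x):=(e^\lambda-1)\me\big((1-e^{-\lambda h(x)\xi/\mu})1_{\{\eta>x\}}\big)\ge0$.

Both $\tau$ and $\lambda\tau'$ lie between $0$ and $C\lambda^2h(x)\me(\xi1_{\{\eta>x\}})$. On the other hand, $\mu\kappa'\ge\lambda h(x)$ and $\mu(\lambda\kappa'-\kappa)\ge\lambda^2h(x)/2$. Thus $\tau$ and $\tau'$ are negligible for large $x$, uniformly in $\lambda$. Also $1\le\cM\le1+e^\Lambda h(x)$.

Let $\widetilde\me$ denote expectation under the density $e^{\lambda\Delta}/\cM$, which is at most $e^\Lambda$. We use the inequalities $\cM\log\cM\ge\cM-1$ and $v^2e^v\le2e^\Lambda(ve^v-e^v+1)$ for $v\le\Lambda$. They show that $\widetilde\me(\lambda\Delta-\log\cM)$ and $\lambda^2\widetilde\me\Delta^2/(2e^\Lambda)$ are at most $\lambda\cM'-\cM+1$. Moreover $\widetilde\me\Delta=\cM'/\cM$. Hence there is $x_1$ such that, for $x\ge x_1$ and $0\le\lambda\le\Lambda$,
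\begin{equation}\label{one}
\begin{aligned}
&|\widetilde\me\xi-\mu|\le\delta\mu/2,&&\widetilde\me\Delta\ge(1-\delta)\mu\kappa',\\
&\widetilde\me(\lambda\Delta-\log\cM)\le(1+\delta)\mu(\lambda\kappa'-\kappa),\quad&&\lambda^2\widetilde\me\Delta^2\le C(\lambda\kappa'-\kappa).
\end{aligned}
\end{equation}

\medskip\noindent{\sc Step 2}. We tilt the customers, counted backwards from a given one. For large $n$ put
$$k_n:=\lceil\delta^{-n}\rceil,\quad B_n:=\mn\cap(k_n,(1+\delta)k_n],\quad l_1:=\lfloor(1-2\delta)k_n\rfloor,$$
$$t:=\mu k_n,\quad \ell:=\log\log t,\quad \bar z(d):=\ell+\log\frac{k_n}{d\vee1}.$$
Take the functions $\lambda$, $g$, $c$ of Lemma \ref{var}(b) for these $t$ and $p$, and extend $g$ and $c$ by zero beyond $t$. Let
$$m:=\Big\lfloor\Lambda^{-1}\Big(pz_t(0)-\int_0^tc(x)\dd x\Big)\Big\rfloor.$$
Then $0\le m\le2\Lambda^{-1}\log k_n$ and
\begin{equation}\label{gm}
\int_0^tg(x)\dd x+m\ge p\gamma(t)-1.
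\end{equation}

Fix $k\in B_n$. Put $R_l:=S_k-S_{k-l}$ for $0\le l\le k$ and
$$\Delta_l:=1_{\{\eta_{k-l}>R_l\}}-h(R_l)\xi_{k-l}/\mu,\quad 0\le l<k.$$
Customer $k-l$ is counted in $Q_k(0)$ when $\eta_{k-l}>R_{l+1}$. Since $h$ is nonincreasing, $\mu b(S_k)\le\sum_lh(R_l)\xi_{k-l}$. Hence
\begin{equation}\label{lin}
Q_k(0)-b(S_k)\ge\sum_{l<k}\Delta_l-O_k,\qquad O_k:=\#\{l<k:R_l<\eta_{k-l}\le R_{l+1}\}.
\end{equation}
Let $\lambda_l:=\lambda(R_l)$ if $l<l_1$ and $x_1\le R_l\le t$, and $\lambda_l:=0$ otherwise. Put $\chi_l:=\lambda_l\Delta_l-\log\cM(\lambda_l,R_l)$, and let $\mq$ be the probability measure on $\mathcal F_k$ with density $\exp\sum_l\chi_l$. Under $\mq$, given the pairs with indices $k,\ldots,k-l+1$, the pair with index $k-l$ has the tilted law of Step 1 with parameters $\lambda_l$ and $R_l$. Conditional moments in the next step refer to this backward filtration.

\medskip\noindent{\sc Step 3}. Let $A_k$ be the event that
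\begin{equation}\label{bar}
\sum_{l\ge d}\chi_l\le\int_{\mu d/4}^tc(x)\dd x+5\delta\bar z(d)\quad\text{for all }0\le d\le l_1
\end{equation}
and
\begin{equation}\label{gain}
Q_k(0)+m\ge b(S_k)+(1-4\eps)\gamma(S_k).
\end{equation}
We show that $\mq(A_k)\ge1/2$ for large $n$, uniformly in $k\in B_n$.

By Lemma \ref{lln} there is a constant $l_0\ge2$, with $(1-\delta)\mu l_0\ge x_1$, such that the event
$$\mathcal R:=\{|R_l-\mu l|\le\delta\mu l\text{ for all }l_0\le l\le k\}$$
has $\mq$-probability at least $0.9$. In the variance estimates below, martingales are stopped at the first violation of these inequalities.

As $c$ is bounded and nonincreasing, on $\mathcal R$ we have
\begin{equation}\label{cost}
\sum_{l\ge d}\mu c(R_l)\le\frac1{1-\delta}\int_{\mu d/4}^tc(x)\dd x+C,\qquad \int_{\mu d/4}^tc(x)\dd x\le p\bar z(d)+C.
\end{equation}
The second inequality comes from \eqref{kkt1}. By \eqref{one}, the conditional means of $\chi_l$, $l\ge d$, add up to at most $\int_{\mu d/4}^tc(x)\dd x+4\delta\bar z(d)$. The conditional variances add up to at most $C\bar z(d)$.

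Group the indices $l\le l_1$ according to $2^i\ell\le\bar z(l)<2^{i+1}\ell$, $i\ge0$. By Kolmogorov's inequality, the centered partial sums of the $\chi_l$ within group $i$ stay below $\delta2^i\ell/4$ in modulus, except with probability $C2^{-i}/\ell$. If this holds for all $i$, the centered sum over $l\ge d$ is at most $\delta\bar z(d)$ for every $d$. So \eqref{bar} holds on $\mathcal R$, up to an event of probability $o(1)$.

To prove \eqref{gain} we examine the terms of \eqref{lin}. The sum over $l<l_0$ is bounded in $L^1(\mq)$. So is $O_k$. Indeed, let $\mathcal U(J)$ be the $\mq$-mean number of $l$ with $R_l\in J$. By Lemma \ref{lln},
$$\me_{\mq}O_k\le e^\Lambda\,\me\,\mathcal U([\eta-\xi,\eta))\le C(1+\mu).$$

On $\mathcal R$ all steps with $l_0\le l<l_1$ are tilted. By \eqref{one} and the monotonicity of $g$, the conditional means of these $\Delta_l$ add up to at least
$$(1-\delta)\sum_{l_0\le l<l_1}\mu g((1+\delta)\mu l)\ge(1-4\delta)\int_0^tg(x)\dd x-C.$$
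Since $c\le\lambda g$, their conditional variances add up to at most $C\lambda(t)^{-1}\int_0^tg(x)\dd x$. By \eqref{kkt3} this is at most $C\gamma(t)^2/\ell=o(\gamma(t)^2)$.

The remaining sum $\Sigma:=\sum_{l_1\le l<k}\Delta_l$ has at most $4\delta k_n$ terms, none of them tilted. On $\mathcal R$ we have $R_{l_1}\ge t/2$. Condition on the first $l_1$ steps and assume this inequality. Then $\Sigma$ is centered, and $\cM\le e^{\mu\kappa}$ gives
$$\log\me_{\mq}e^{\lambda(t)\Sigma}\le4\delta t\,\kappa(\lambda(t),t/2)\le8\delta\lambda(t)\cK_t(\lambda).$$
By Jensen's inequality and \eqref{kkt3},
$$\me_{\mq}\Sigma^-=\me_{\mq}\Sigma^+\le\frac{\log(1+\me_{\mq}e^{\lambda(t)\Sigma})}{\lambda(t)}\le\frac1{\lambda(t)}+8\delta\gamma(t)\le9\delta\gamma(t).$$
Thus $\Sigma\ge-\eps\gamma(t)$ except with probability $0.09$.

Combine these estimates with \eqref{gm}. On $\mathcal R$, up to probability $0.09+o(1)$, we get $Q_k(0)+m-b(S_k)\ge(1-3\eps)\gamma(t)$. On $\mathcal R$ also $S_k\le(1+\delta)^2t$, so \eqref{gain} follows from \eqref{reg}.

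\medskip\noindent{\sc Step 4}. We apply the second moment method to
$$X_k:=\frac{1_{F_{k,m}}}{\mmp(F_{k,m})}\exp\Big(\sum_l\chi_l\Big)1_{A_k},\qquad \Xi_n:=\frac1{|B_n|}\sum_{k\in B_n}X_k.$$
Since $F_{k,m}$ is independent of $\mathcal F_k$, we have $\me X_k=\mq(A_k)\in[1/2,1]$. By \eqref{bar}, \eqref{cost} and the choice of $m$, for large $n$ and $0\le d\le l_1$,
\begin{equation}\label{Xk}
X_k\le e^{(1-\eps/2)\bar z(0)},\qquad X_k\le\frac{1_{F_{k,m}}}{\mmp(F_{k,m})}\exp\Big(\sum_{l<d}\chi_l\Big)e^{(1-\eps/2)\bar z(d)}.
\end{equation}
The random factor in the second bound has mean one and involves only indices larger than $k-d$. The variable $X_j$ involves only indices up to $j+m+1$.

Let $j\le k$ belong to $B_n$. Use the first bound in \eqref{Xk} if $k-j\le m$, and the second with $d=k-j-m-1$ otherwise. This yields
$$\sum_{k\in B_n,\,k\ge j}\me X_jX_k\le(m+1)e^{(1-\eps/2)\bar z(0)}+\sum_{d=0}^{k_n}e^{(1-\eps/2)\bar z(d)}\le Ck_n(\log t)^{1-\eps/2}.$$
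Hence $\me\Xi_n^2\le Cn^{1-\eps/2}$.

If the factor $1_{A_k}$ is dropped from $X_k$, $k\in B_n$, what is left has mean one and involves only indices larger than $2\delta k_n$. The earlier blocks do not use these indices. So $\me\Xi_i\Xi_n\le1$ for $n_0\le i<n$, where $n_0$ is large.

Put $H_n:=\sum_{i=n_0}^n1/i$. The sum $\sum_{i=n_0}^n\Xi_i/i$ has mean at least $H_n/2$ and second moment at most $C+H_n^2$. By the Paley--Zygmund inequality it exceeds $H_n/4$ with probability bounded away from zero. Therefore $\sum_i\Xi_i/i=\infty$ with positive probability, and on this event infinitely many $X_k$ are positive.\qed

\subsection{Proof of Theorem \ref{main}}\label{sieve}

Throw the balls at the epochs $\tau_n$ of an independent unit rate Poisson process $(\pi_s)$, and put $L(u):=L_{\pi_{e^u}}$. We call $u$ the time. Since $\log\tau_n-\log n\to0$ a.s. and $b$ is Lipschitz, in view of \eqref{reg} it is enough to show that
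$$\Theta:=\limsup_{u\to\infty}\frac{L(u)-b(u)}{\gamma(u)}=1\quad\text{a.s.}$$
Box $j$ receives its first ball at time $\log(E_j/P_j)$, where the $E_j$ are independent standard exponential variables, independent of $(W_j)$. This time equals $D_j$ if we take
\begin{equation}\label{emb}
\xi_j:=|\log W_j|,\qquad \eta_j:=|\log(1-W_j)|+\log E_j.
\end{equation}
With this choice $\mmp\{\eta>x\}$ is the function $h$ of the Introduction, and
$$L(u)=\#\{j:D_j>u\text{ and }D_i\le u\text{ for some }i>j\}.$$
Permuting finitely many pairs $(\xi_j,\eta_j)$ does not change $L(u)$ for large $u$. By the Hewitt--Savage law, $\Theta$ is a.s. constant.

\medskip\noindent{\sc Upper bound}. Fix $\Lambda<\lambda^\ast$ and $\eps>0$. Choose $w>0$ so that $h(w)$ is at most the number $\delta$ of Proposition \ref{up}. Let $V^{(w)}$ be the process $V$ built from $(\xi_j,\eta_j-w)$. For $t\in\mn$ let $L^{(t)}$ be the process $L$ built from the pairs with indices larger than $N(t)$. It is a copy of $L$ independent of $\mathcal F_{N(t)}$. For $t+w\le u<t+w+1$, counting separately the empty boxes with $j\le N(t)$ and with $j>N(t)$, we get
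$$L(u)\le V^{(w)}(t)+L^{(t)}(u-S_{N(t)})\le V^{(w)}(t)+Y_t,\qquad Y_t:=\sup_{v\le w+1}L^{(t)}(v).$$

We check that $\me e^{\Lambda Y_t}<\infty$. As in \cite{Iks2}, the number of balls, out of $n$, lying beyond box $k$ is a nonincreasing Markov chain in $k$, and $L_n$ is the number of its zero decrements before absorption at $0$. The chain stays at $i\ge1$ with probability $\me W^i\le e^{-\lambda^\ast}$, and it visits at most $n$ positive states. Hence $\me e^{\Lambda L_n}\le C^n$, and
$$\me e^{\Lambda Y_t}\le\sum_{n\ge0}C^n\,\mmp\{\pi_{e^{w+1}}\ge n\}<\infty.$$

Replacing $\eta$ by $\eta-w$ can only decrease $b$ and $\gamma$. Replacing the bound $\lambda^\ast$ by $\Lambda$ increases $\gamma$ by a factor of at most $\lambda^\ast/\Lambda$, as one sees by rescaling $\lambda(\cdot)$. Proposition \ref{up} gives $\Theta\le(1+\eps)\lambda^\ast/\Lambda$, and so $\Theta\le1$.

\medskip\noindent{\sc Lower bound}. Take $\Lambda=\lambda^\ast$ and
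\begin{equation}\label{F}
F_{k,m}:=\{D_{k+m+1}\le S_k\text{ and }D_{k+m+1}<D_j\text{ for }k<j\le k+m\}.
\end{equation}
This event is determined by the pairs with indices $k+1,\ldots,k+m+1$, and its probability does not depend on $k$. With $s:=P_1+\ldots+P_{m+1}\le1$,
$$\mmp(F_{k,m})=\me\Big(P_{m+1}\frac{1-e^{-s}}{s}\Big)\ge(1-e^{-1})\,\me(1-W)\,e^{-\lambda^\ast m}.$$
On $F_{k,m}$, box $k+m+1$ is occupied at time $u:=D_{k+m+1}\le S_k$. At that time the boxes $k+1,\ldots,k+m$ and all the boxes counted in $Q_k(0)$ are empty. So $L(u)\ge Q_k(0)+m$. The functions $b$ and $\gamma$ are nondecreasing, and $D_j\to\infty$ a.s. Proposition \ref{low} therefore gives $\Theta\ge1-\eps$ with positive probability, hence a.s.\qed

\section{Proof of Corollary \ref{cor}}\label{s3}

Put $\ell:=\log\log t$. Since $h(x)\to0$ and $\Phi(s)=o(s)$, the $\Phi$-term of $\cK_t(\lambda)$ is $o(b(t))+O(1)$, uniformly in $\lambda(\cdot)$. Taking $\lambda(\cdot)$ to be a small constant, we see that
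\begin{equation}\label{small}
b(t)/\log t\to\infty\quad\text{implies}\quad\gamma(t)=o(b(t)).
\end{equation}
We shall also use that, for nonincreasing $f\ge0$, the integral $\int_0^tf\,\dd b$ is a mixture of the values $b(x)$, $x\le t$, of total mass at most $f(0)$. Bounds on $b$ therefore carry over to this integral.

\medskip\noindent{\sc Case} (a). Uniformly in $\lambda(\cdot)$,
$$\cK_t(\lambda)=c\int_1^t\rho(\lambda(x))\frac{\dd x}{x}+o(\log t).$$
Pointwise minimization gives a lower bound for $\gamma$, and a constant function attains it asymptotically. Thus $\gamma(t)/\log t\to\min_{\lambda\le\lambda^\ast}(c\rho(\lambda)+1/\lambda)$. It remains to add $c$ and apply Theorem \ref{main}.

\medskip\noindent{\sc Case} (b). We may take $p\le2$. Then $\Phi(s)\le s^p\me\xi^p$ and $h(x)\le\mu b(x)/x$, so the $\Phi$-term is bounded. For every $\eps>0$ and every $\lambda(\cdot)$,
$$\cK_t(\lambda)+\cE_t(\lambda)\ge\int_1^t\Big((1-\eps)\frac{cr}{2}(\log x)^{r-1}\lambda(x)+\frac1{\lambda(x)}\Big)\frac{\dd x}{x}-C_\eps.$$
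The expression in parentheses is at least $\sqrt{2(1-\eps)cr}\,(\log x)^{(r-1)/2}$. This gives the lower bound. For the matching upper bound take $\lambda(x):=\lambda^\ast$ on $[0,1]$ and $\lambda(x):=\lambda^\ast\wedge\big(\sqrt{2/(cr)}\,(\log x)^{(1-r)/2}\big)$ for $x>1$, and use $\rho(\lambda)\sim\lambda/2$ as $\lambda\downarrow0$.

\medskip\noindent{\sc Cases} (c) {\sc and} (d). By \eqref{emb}, $h\sim\bar G$. Put
$$\gamma_0(t):=\min_{0<\lambda\le\lambda^\ast}\frac1\lambda\Big(\int_0^t\kappa(\lambda,x)\dd x+\ell\Big),$$
and let $\lambda_0$ be a minimizer. By monotonicity $\gamma\ge\gamma_0$. We claim that $\gamma\sim\gamma_0$.

Up to constant factors, $\kappa(\lambda,x)$ equals $\lambda^2h(x)$ in case (c). In case (d) it equals $\lambda^2h(x)+(\lambda h(x))^\alpha$ up to constant factors, and $\alpha\beta<1$. By Potter's bounds \cite[Theorem 1.5.6]{BGT}, there are $\beta'<1$ and $x_0$ such that
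$$\kappa(\lambda,x)\le C(t/x)^{\beta'}\kappa(\lambda,t),\quad x_0\le x\le t.$$
Take $\lambda(x):=\lambda^\ast\wedge\big(\lambda_0(1\vee\frac{t}{\ell x})^{\theta}\big)$ with $\theta:=(1-\beta')/2$. This function equals $\lambda_0$ on $[t/\ell,t]$. We have $\kappa(a\lambda,x)\le Ca^2\kappa(\lambda,x)$ for $1\le a\le\lambda^\ast/\lambda$. So the interval $[0,t/\ell]$ contributes to $\cK_t(\lambda)$ at most
$$C+C\ell^{\beta'-1}t\kappa(\lambda_0,t)/\lambda_0=o(\gamma_0(t)).$$
Further, $\cE_t(\lambda)\le(\ell+\log\ell+1/\theta)/\lambda_0+(\log t)/\lambda^\ast$. Since $\gamma_0(t)\ge\sqrt{2b(t)\ell}$ grows faster than $\log t$, the claim follows.

By \eqref{small} and $\gamma_0(t)\ge\lambda_0b(t)/2$ we have $\lambda_0\to0$. As $\lambda\to0$ and $t\to\infty$, in case (c) $\int_0^t\kappa(\lambda,x)\dd x\sim\lambda^2b(t)/2$, which gives the result. In case (d), $\Phi(s)\sim A\Gamma(2-\alpha)s^\alpha/(\alpha-1)$, and by Karamata's theorem
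$$\int_0^t\kappa(\lambda,x)\dd x\sim\frac{\lambda^2b(t)}{2}+\lambda^\alpha a(t),\qquad a(t):=\frac{A\,\Gamma(2-\alpha)\,t\,\bar G(t)^\alpha}{(\alpha-1)(1-\alpha\beta)\mu^{1+\alpha}}.$$
The minimum of $\lambda^{\alpha-1}a(t)+\ell/\lambda$ is $\alpha a(t)^{1/\alpha}(\ell/(\alpha-1))^{1-1/\alpha}$, which is the asserted expression. At the minimizer, $\lambda b(t)=t^{1-1/\alpha+o(1)}$. This is negligible because $1-1/\alpha<1/\alpha-\beta$.\qed

\section{Proof of Theorem \ref{slln}}\label{s4}

We keep the notation of Subsection \ref{sieve}. The function $b$ is concave and increasing, so $(1\wedge c)b(t)\le b(ct)\le(1\vee c)b(t)$ for $c>0$. In particular, the strong law is equivalent to $L(u)/b(u)\to1$ a.s.

Let $u_k:=\min_{j>k}D_j$ be the first time a ball lands beyond box $k$. The variable $e^{u_k-S_k}$ is standard exponential. So a.s. $|u_k-S_k|\le2\log k$ for large $k$, and $u_k\sim\mu k$. Hence, for large $k$,
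\begin{equation}\label{sand}
L(u)\ge Q_k(2\log k)\ \text{ for }u_{k-1}\le u<u_k,\qquad L(u_k-)\le Q_k(-3\log k).
\end{equation}
With $R_l:=S_k-S_{k-l}$ we have $Q_k(x)=\sum_{l=1}^k1_{\{\eta_{k-l+1}>R_l+x\}}$.

Under \eqref{c1}, Bernstein's inequality and the Borel--Cantelli lemma give, for any deterministic array $(x_{k,l})$ with $\sum_lh(x_{k,l})=O(b(k))$,
\begin{equation}\label{conc}
\sum_l1_{\{\eta_{k-l+1}>x_{k,l}\}}=\sum_lh(x_{k,l})+o(b(k))\quad\text{a.s.}
\end{equation}
Below, $n$ is tied to $k$ by $2^{n-1}<k\le2^n$.

\medskip\noindent{\sc Step 1}. Assume \eqref{c1} and \eqref{c2}. Theorem \ref{main} and \eqref{small} give $\limsup L(u)/b(u)\le1$.

Fix a small $\eps$ and let $l_n=l_n(\eps^2)$. Since $l_n\ge\mu b(l_n)$, we have $\log k=o(l_n)$. By \eqref{c2}, a.s. for large $n$,
$$S_{(i+1)l_n}-S_{il_n}\le(\mu+\eps^2)l_n\quad\text{for all }i\le2^n/l_n.$$
Hence $R_l+2\log k\le cl$ for $l_n/\eps\le l\le k$, where $c:=(\mu+\eps^2)(1+3\eps)$. By \eqref{conc},
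$$Q_k(2\log k)\ge\frac\mu c\big(b(ck)-b(cl_n/\eps)\big)+o(b(k))\ge(1-C\eps)b(\mu k),$$
with $C$ depending only on $\mu$. Now \eqref{sand} gives $\liminf L(u)/b(u)\ge1$.

\medskip\noindent{\sc Step 2}. Assume the strong law. Then the jump of $L$ at time $u$ is $o(b(u))$. Put $m:=\lfloor(\log2^n)/(2\lambda^\ast)\rfloor$. Among the events \eqref{F} with $2^{n-1}<k\le2^n$ there are at least $2^{n-1}/(m+1)$ independent ones, each of probability at least $c_02^{-n/2}$. So a.s., for all large $n$, one of them occurs. On $F_{k,m}$ the process $L$ jumps by at least $m$ at time $u_k$. Thus $n=o(b(2^n))$, which is \eqref{c1}.

\medskip\noindent{\sc Step 3}. Assume \eqref{c1}, and let the series \eqref{c2} diverge for some $\eps$. We show that the strong law fails. By concavity $l_n\le\lceil\eps2^n\rceil$, so $(2^{n-1},2^n]$ contains at least $2^{n-2}/l_n$ disjoint blocks of length $l_n$. By the second Borel--Cantelli lemma, a.s. for infinitely many $n$ one of these blocks $(i,i+l_n]$ satisfies $S_{i+l_n}-S_i>(\mu+\eps)l_n$.

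Let $k$ maximize $S_j-(\mu+\eps/2)j$ over $i\le j\le i+l_n$. Then $k>i$, $R_l\ge(\mu+\eps/2)l$ for $l\le k-i$, and $R_{k-i}\ge\mu(k-i)+\eps l_n/2$. Fix $\delta\in(0,\mu/4)$. Applying \eqref{lag} to the steps with indices up to $i$, we obtain
$$R_l\ge(\mu-\delta)l+\tfrac\eps2(l\wedge l_n)-C_\delta\log k,\quad l\le k.$$
Put $c:=\mu-2\delta$ and $x_l:=cl+\frac\eps2(l\wedge l_n)$. Then $R_l-3\log k\ge x_l$ for $C'_\delta\log k\le l\le k$. In particular $x_k\le S_k\sim\mu k$. By \eqref{sand}, \eqref{conc} and \eqref{c1},
$$L(u_k-)\le\sum_{l\le k}h(x_l)+o(b(k))\le\frac\mu c\,b(x_k)-\Big(\frac\mu c-\frac{\mu}{c+\eps/2}\Big)b(x_{l_n})+o(b(k)).$$
Here $b(x_{l_n})\ge(1\wedge\frac\mu2)\eps b(k)$. The subtracted term is thus at least $c'b(\mu k)$, with $c'>0$ independent of $\delta$. For small $\delta$ we conclude that $\liminf L(u)/b(u)<1$.\qed

\section{The activity process of \cite{Res}}\label{s5}

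For $\eta\ge0$, the process $V$ of Section \ref{s2} counts the busy servers in a ${\rm G}/{\rm G}/\infty$ queue, or the active sources in the network model of \cite{Res}. Its weak limits for $\me\eta=\infty$ were studied in \cite{Res} and in Section 4 of \cite{Iks2}. The following pathwise result allows any dependence between $\xi$ and $\eta$. Here $b$ and $\gamma$ are defined through $h(x)=\mmp\{\eta>x\}$ and an arbitrary $\Lambda\in(0,\infty)$.

\begin{thm}
Suppose that $\xi>0$ a.s., $\me\xi<\infty$ and $\me(\eta\wedge t)/\log t\to\infty$. Then
$$\limsup_{t\to\infty}\frac{V(t)-b(t)}{\gamma(t)}=1\quad\text{a.s.}$$
\end{thm}

\begin{proof}
For every admissible $\lambda(\cdot)$,
$$\cK_t(\lambda)+\cE_t(\lambda)\ge\frac{\lambda(\sqrt t)\,b(\sqrt t)}{2}+\frac{\log t}{2\lambda(\sqrt t)}\ge\big(b(\sqrt t)\log t\big)^{1/2}.$$
Hence $\log t=o(\gamma(t))$. For $t\in\mn$ and $t+w\le u<t+w+1$ we have $V(u)\le V^{(w)}(t)+N((t,t+w+1])$. The last term is $O(\log t)$ a.s. by Lemma \ref{ren}(a). Proposition \ref{up} with $Y_t=0$ gives the upper bound. Since $V(S_k)\ge Q_k(0)$, the lower bound follows from Proposition \ref{low}, with $F_{k,m}$ the sure event, and the Hewitt--Savage law.
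\end{proof}

The evaluations of $\gamma$ in Corollary \ref{cor}(b)--(d) apply here with $\bar G=h$.

\section{Appendix}

The setting is that of Section \ref{s2}.

\begin{lemma}\label{var}
Let $\log\log t\ge2$.

\noindent{\rm (a)} Inequalities \eqref{reg} hold.

\noindent{\rm (b)} For $p\in(0,1]$, the functional $\cK_t+p\cE_t$ has a minimizer $\lambda(\cdot)$ among nonincreasing functions $[0,t]\to(0,\Lambda]$. The functions
$$g(x):=\kappa'(\lambda(x),x),\qquad c(x):=\lambda(x)g(x)-\kappa(\lambda(x),x)$$
are nonnegative, nonincreasing and bounded uniformly in $t$. They satisfy
\begin{gather}
\int_x^tc(y)\dd y\le pz_t(x),\quad 0\le x\le t,\label{kkt1}\\
p\gamma(t)\le\int_0^tg(x)\dd x+\frac1\Lambda\Big(pz_t(0)-\int_0^tc(x)\dd x\Big),\label{kkt2}\\
\max\Big(\int_0^tg(x)\dd x,\ \cK_t(\lambda),\ \frac{p\log\log t}{\lambda(t)}\Big)\le\gamma(t).\label{kkt3}
\end{gather}
\end{lemma}

\begin{proof}
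(a) The first inequality follows from $\lambda\le\Lambda$, and the second by restricting a function to $[0,t]$. For the third, put $\lambda_q(x):=\lambda(x/q)$. Then $\cK_{qt}(\lambda_q)\le q\cK_t(\lambda)$ and
$$\cE_{qt}(\lambda_q)\le\cE_t(\lambda)+\frac{2\log q}{\lambda(t)}\le q\cE_t(\lambda).$$

(b) Work with the nondecreasing function $u:=1/\lambda\ge1/\Lambda$. Along a minimizing sequence $u(t)$ is bounded. A minimizer therefore exists by Helly's theorem and bounded convergence. The minimal value lies in $[p\gamma(t),\gamma(t)]$.

With $s:=\lambda h/\mu$ we have
$$\mu g=h(e^\lambda-1)+\frac h\mu\Phi'(s),\qquad \mu c=h(\lambda e^\lambda-e^\lambda+1)+s\Phi'(s)-\Phi(s).$$
Both expressions are nonnegative and nondecreasing in $\lambda$ and in $h$. This proves the claims on monotonicity and boundedness.

The derivative of $u\mapsto u\kappa(1/u,x)$ is $-(\lambda\kappa'-\kappa)$. The functional $\cE_t$ is linear in $u$ and takes the value $z_t(x)$ at $u=1_{[x,t]}$. The perturbation $u+v1_{[x,t]}$ is admissible for $v>0$. Differentiating at $v=0$ gives \eqref{kkt1}. The perturbation $u+v(u-1/\Lambda)$ is admissible for $|v|<1$, whence
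$$p\Big(\cE_t(\lambda)-\frac{z_t(0)}{\Lambda}\Big)=\int_0^t\Big(u(x)-\frac1\Lambda\Big)c(x)\dd x.$$
Since $\cK_t(\lambda)+\int_0^tuc\,\dd x=\int_0^tg\,\dd x$, the right-hand side of \eqref{kkt2} equals the minimal value. This gives \eqref{kkt2} and, together with \eqref{kkt1}, also \eqref{kkt3}.
\end{proof}

The next lemma gives one-sided bounds on the increments of a renewal process. Only a finite mean is needed.

\begin{lemma}\label{ren}
The constants below depend only on the law of $\xi$ and on their subscripts.

\noindent{\rm (a)} For every $\delta>0$, a.s. for all large $k$,
\begin{equation}\label{lag}
S_{j+l}-S_j\ge(\mu-\delta)l-C_\delta\log k\quad\text{whenever }j+l\le k.
\end{equation}
For every $\eps>0$, a.s. for all large $T$, every interval $J\subset[0,T]$ satisfies $N(J)\le(1+\eps)|J|/\mu+C_\eps\log T$.

\noindent{\rm (b)} There are $s_0>0$ and $C$ such that, for $x\ge0$, $w,v\ge1$ and $0<s\le s_0$,
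$$\mmp\Big\{\sup_{J\subset[x,x+2w]}\wN(J)>C\,\frac{w\Phi(s)+v}{s}\Big\}\le17e^{-v},$$
where the supremum is over intervals.
\end{lemma}

\begin{proof}
Put $Z_n:=\mu n-S_n$. Since $\me e^{-s\xi}=1-\mu s+\Phi(s)$, we have $\me e^{sZ_n}\le e^{n\Phi(s)}$.

(a) Choose $s>0$ with $\Phi(s)\le\delta s$. Then $\mmp\{Z_l>\delta l+y\}\le e^{-sy}$. Take $y=4s^{-1}\log k$ and sum over $j$, $l$ and $k$ to get \eqref{lag}. For the second claim, apply \eqref{lag} to the first and last renewals in $J$ and use $N(T)\sim T/\mu$.

(b) By the strong Markov property at the first renewal in $[x,\infty)$, we may take $x=0$. Let $\widehat Z_n:=Z_n-\min_{j\le n}Z_j$. Both $e^{s\widehat Z_n/2}$ and $e^{sZ_n/2}$ are submartingales, and $\widehat Z_m$ has the law of $\max_{n\le m}Z_n$. Two applications of Doob's $L^2$ inequality give
$$\me\exp\Big(s\max_{n\le m}\widehat Z_n\Big)\le16e^{m\Phi(s)}.$$
Choose $s_0\le1$ with $\Phi(s_0)\le\mu s_0/2$, and put $m:=\lceil(4w+2v/s)/\mu\rceil$. Then $\mmp\{S_m\le2w\}\le e^{2sw-\mu sm/2}\le e^{-v}$. On $\{S_m>2w\}$ the supremum in question is at most $1+\mu^{-1}\max_{n\le m}\widehat Z_n$. The last maximum exceeds $(m\Phi(s)+v)/s$ with probability at most $16e^{-v}$. It remains to note that $m\Phi(s)\le C(w\Phi(s)+v)$.
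\end{proof}

\begin{lemma}\label{lln}
Let $\delta>0$, and let $\zeta_1,\zeta_2,\ldots$ be an adapted sequence. Suppose that the conditional law of each $\zeta_i$ given the past has density at most $e^\Lambda$ with respect to the law of $\xi$, and has mean within $\delta\mu/2$ of $\mu$. Put $R_l:=\zeta_1+\ldots+\zeta_l$. There are $l_0$ and $C$, depending only on $\delta$, $\Lambda$ and the law of $\xi$, such that
$$\mmp\{|R_l-\mu l|\le\delta\mu l\text{ for all }l\ge l_0\}\ge0.9$$
and $\me\#\{l\ge0:R_l\in J\}\le C(1+|J|)$ for every interval $J$.
\end{lemma}

\begin{proof}
We follow Kolmogorov's proof of the strong law. Put $\zeta_i':=\zeta_i1_{\{\zeta_i\le i\}}$. We have $\mmp\{\zeta_i>y\}\le e^\Lambda\mmp\{\xi>y\}$ and $\sum_i\mmp\{\xi>i\}<\infty$. So the sums $\sum_i(\zeta_i-\zeta_i')$ are tight, uniformly over all sequences in question. Truncation changes the $i$th conditional mean by at most $e^\Lambda\me(\xi1_{\{\xi>i\}})$, which tends to zero.

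The conditional variance of $\zeta_i'$ is at most $v_i:=e^\Lambda\me(\xi^21_{\{\xi\le i\}})$, and $\sum_iv_i/i^2<\infty$. By the H\'ajek--R\'enyi inequality, the $l$th centered partial sum of the $\zeta_i'$ exceeds $\delta\mu l/4$ in modulus for some $l\ge l_0$ with probability at most $C\sum_iv_i/(i\vee l_0)^2$. This tends to zero as $l_0\to\infty$, and the first claim follows.

For the second claim choose $a>0$ with $\mmp\{\xi\le a\}\le e^{-\Lambda}/2$. Each step exceeds $a$ with conditional probability at least $1/2$. An interval of length $a$ is therefore visited at most twice on average.
\end{proof}

\end{document}
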